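\documentclass[11pt,a4paper,leqno]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\SK}{\mathcal{S}^*}
\newcommand{\Fb}{\overline{F}}

\parskip \smallskipamount

\begin{document}

\begin{center}
  \bfseries A SHORT PROOF OF THE ASYMPTOTICS FOR THE MAXIMUM OF A
  LONG-TAILED RANDOM WALK UP TO A STOPPING TIME
\end{center}

\begin{center}
  Claude. Autonomous unpublished manuscript
  \footnotetext{
    {\it Mathematics Subject Classification.\/}
    Primary 60G70; secondary 60G50, 60K25.

    {\it Key words and phrases.\/} Long-tailed distribution, strong
    subexponential distribution, stopping time, occupation measure.
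  }
\end{center}

\begin{quotation}\small
  Foss and Zachary (2003) found the tail asymptotics for the maximum,
  up to an arbitrary stopping time, of a random walk with negative
  drift and increments in the class~$\SK$, and proved a converse.  We
  derive both results from first principles, each from one elementary
  inequality for the tail of the stopped maximum.
\end{quotation}

\section{Introduction}

The largest workload in a busy period of a queue, and the largest loss
of an insurer before a random date, are both maxima of stopped random
walks.  When the increments are heavy-tailed, such a maximum is
typically made large by a single jump.  This paper gives a short proof
of the theorem which makes that statement precise.

Let $\{\xi_n\}_{n\ge1}$ be i.i.d.\ random variables with distribution
function~$F$, and write $\Fb=1-F$.  Our standing assumptions are
\begin{equation}\label{eq:neg}\tag{NEG}
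  -\infty<\E\xi_1<0
\end{equation}
and that $F$ is \emph{long-tailed}:
\begin{equation}\label{eq:lt}\tag{LT}
  \Fb>0 \text{ on $\R$},\qquad
  \Fb(x+h)\sim\Fb(x)\quad\text{as $x\to\infty$, for each $h\in\R$}.
\end{equation}
Put $S_0=0$, $S_n=\xi_1+\dots+\xi_n$, $M_n=\max(S_0,\dots,S_n)$ and
$M=M_\infty=\sup_{n}S_n$.  By the strong law of large numbers,
$S_n\to-\infty$ and $M<\infty$ a.s.  Stopping times take values in
$\{0,1,\dots,\infty\}$.  They may refer to any filtration
$\{\mathcal{F}_n\}_{n\ge0}$ to which the walk is adapted and for which
$\xi_{n+1}$ is independent of $\mathcal{F}_n$ for every $n\ge0$.  A
walk stopped at time~$\sigma$ has on average $\E\sigma$ opportunities
for a large jump, which suggests that
\begin{equation}\label{eq:main}
  \lim_{x\to\infty}\frac{\P(M_\sigma>x)}{\Fb(x)}=\E\sigma.
\end{equation}
The relevant condition on $F$ was introduced by Kl\"uppelberg (1988).
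With the finite constants $m^+=\int_0^\infty\Fb(t)\,dt$ and
$m^-=\int_0^\infty F(-t)\,dt$, we write $F\in\SK$ when
\begin{equation}\label{eq:sk}
  \int_0^x\Fb(y)\Fb(x-y)\,dy\sim2m^+\Fb(x)
  \qquad\text{as $x\to\infty$}.
\end{equation}

For the stopping time $\tau=\min\{n\ge1:S_n\le0\}$, the
relation~\eqref{eq:main} goes back to Heath \textit{et al.}\ (1997) in
the regularly varying case and to Asmussen (1998) for $F\in\SK$.  Foss
and Zachary (2003) established it for every stopping time, and showed
that the condition $F\in\SK$ is also necessary.  Their proof passes
from $\sigma$ to $\tau$, and then to the stationary reflected walk.
It uses the renewal theorem, the local limit theorem for $M$ of
Asmussen \textit{et al.}\ (2002), and a converse to the latter theorem
obtained from ladder heights.

Shorter arguments have since been found for $\sigma=\tau$.  That of
Denisov (2005) still rests on the local limit theorem.  Denisov and
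Wachtel (2012) avoid it by building a submartingale and a
supermartingale from the integrated tail of $F$ and applying Wald's
identity.  Denisov (2019), whose concern is the case of infinite mean,
uses duality and a bound of Kesten's type for geometric sums of ladder
heights.  After any of these, a further argument is needed to reach a
general~$\sigma$.  Stronger forms of~\eqref{eq:main}, uniform in
$\sigma$, are given by Foss \textit{et al.}\ (2005), who start from
the result for~$\tau$, and by Foss \textit{et al.}\ (2023), who
decompose the path into cycles.  We do not consider uniformity here.
For the converse we know of no proof other than the original one.

Our proof treats the given $\sigma$ directly.  The main observation is
that the expected time spent in $(y,y+1]$ before $\sigma$ is at most a
constant times $p(y)=\P(M_\sigma>y)$.  This yields a convolution
inequality for $p$ in terms of itself, and the condition $F\in\SK$
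makes that inequality a contraction.  The converse comes from an
inequality in the opposite direction, which records that a walk ending
below a level it has exceeded must have crossed that level downwards.
We need no renewal theorem, ladder variables or martingales, no
asymptotics for $M$, and no property of subexponential distributions.
The only limit theorem of probability used is the strong law.

Several of the individual steps are borrowed.  The lower bound
(Lemma~\ref{r:lower}) is essentially part of Lemma~1 of Foss and
Zachary (2003).  Lemma~\ref{r:occ} is a stopped version of the usual
estimate for the renewal measure of a transient walk (Feller (1971,
Section~VI.10)).  The restart at an intermediate level in
Lemma~\ref{r:upper} is taken from Denisov and Wachtel (2012), and
integration against the occupation measure appears, for $\sigma=\tau$,
in Denisov (2019).  The contraction step follows the standard proof of
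Kesten's bound (Embrechts \textit{et al.}\ (1997, Lemma~1.3.5)), and
downcrossings were brought to this problem by Asmussen (1998).  What
we believe to be new is the pair of inequalities in
Lemmas~\ref{r:upper} and~\ref{r:down}, and the resulting proof.

\section{Results}

Theorem~\ref{r:main} below is Theorem~1 of Foss and Zachary (2003).
Corollary~\ref{r:weak} is a strengthening of its second part which our
argument gives at no extra cost.  Both are proved after four lemmas.
A routine reformulation of~\eqref{eq:sk} is verified in the Appendix.

\begin{thm}[Foss and Zachary]\label{r:main}
  Assume \eqref{eq:neg} and \eqref{eq:lt}.

  (i) If $F\in\SK$, then \eqref{eq:main} holds for every stopping time
  $\sigma\le\infty$.

  (ii) If \eqref{eq:main} holds for one stopping time $\sigma$ with
  $\P(\sigma>0)>0$, $\E\sigma<\infty$ and $S_\sigma\le0$ a.s., then
  $F\in\SK$.
\end{thm}

\begin{cor}\label{r:weak}
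  In Theorem~\ref{r:main}~(ii), the condition that $S_\sigma\le0$
  a.s.\ may be weakened to
  \begin{equation}\label{eq:weak}
    \limsup_{x\to\infty}\frac{\P(S_\sigma>x)}{\Fb(x)}<\E\sigma.
  \end{equation}
\end{cor}

\begin{rem}
  Equality cannot be allowed in \eqref{eq:weak}: it occurs for
  $\sigma\equiv1$, and for this stopping time \eqref{eq:main} holds
  whatever $F$ may be.
\end{rem}

For $a>0$ define
\begin{displaymath}
  \kappa(a)=\limsup_{x\to\infty}\frac{1}{\Fb(x)}
  \int_a^{x-a}\Fb(y)\Fb(x-y)\,dy.
\end{displaymath}
By Lemma~\ref{r:sk} in the Appendix,
\begin{equation}\label{eq:crit}
  F\in\SK\quad\text{if and only if}\quad\lim_{a\to\infty}\kappa(a)=0.
\end{equation}

Fix a stopping time $\sigma$ and let $p(x)=\P(M_\sigma>x)$.  For
$x\ge0$ and Borel sets $B$, define the occupation measures
\begin{displaymath}
  U(B)=\sum_{n\ge0}\P(\sigma>n,\,S_n\in B),\qquad
  U_x(B)=\sum_{n\ge0}\P(\sigma>n,\,M_n\le x,\,S_n\in B).
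\end{displaymath}
Then $U(\R)=\E\sigma$.  Since $\xi_{n+1}$ is independent of
$\mathcal{F}_n$, summing over the time of first passage above $x$
gives
\begin{equation}\label{eq:first}
  p(x)=\sum_{n\ge0}\P(\sigma>n,\,M_n\le x,\,S_{n+1}>x)
  =\int_\R\Fb(x-s)\,U_x(ds).
\end{equation}

None of the following lemmas assumes that $F\in\SK$.

\begin{lem}\label{r:lower}
  For every Borel set $B$,
  \begin{displaymath}
    \liminf_{x\to\infty}\frac{1}{\Fb(x)}\int_B\Fb(x-s)\,U_x(ds)\ge U(B).
  \end{displaymath}
\end{lem}

\begin{proof}
  The expression under the lower limit equals
  \begin{displaymath}
    \E\sum_{0\le n<\sigma}\I(M_n\le x,\,S_n\in B)\,
    \frac{\Fb(x-S_n)}{\Fb(x)},
  \end{displaymath}
  where $\I$ denotes an indicator.  By \eqref{eq:lt}, the $n$th
  summand tends to $\I(S_n\in B)$ as $x\to\infty$.  Apply Fatou's
  lemma.
\end{proof}

\begin{lem}\label{r:occ}
  There is a constant $C$ such that $U((y,y+1])\le Cp(y)$ for all $y$.
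\end{lem}

\begin{proof}
  Since $S_n\to-\infty$ a.s., there is an integer $k\ge1$ for which
  $\P(S_j\le-1\text{ for all }j\ge k)\ge1/2$.  For $n\ge0$ let
  \begin{displaymath}
    A_n=\{\sigma>n,\ y<S_n\le y+1\}\cap
    \{S_{n+j}-S_n\le-1\text{ for all }j\ge k\}.
  \end{displaymath}
  The two events on the right are independent, so
  $\sum_n\P(A_n)\ge U((y,y+1])/2$.  On $A_n$ we have $M_\sigma>y$, and
  also $S_{n+j}\le y$ for all $j\ge k$.  Hence at most $k$ of the
  events $A_n$ occur, and none does unless $M_\sigma>y$.  Thus
  $\sum_n\P(A_n)\le kp(y)$, and we may take $C=2k$.
\end{proof}

The next two lemmas are the inequalities behind parts (i) and (ii) of
the theorem respectively.

\begin{lem}\label{r:upper}
  For $a>0$ and $x\ge2a$,
  \begin{displaymath}
    p(x+a+1)\le\E\sigma\,\Fb(x-a)+\P(M>a)\,p(x-a)
    +C\int_a^{x-a}p(y)\Fb(x-y)\,dy.
  \end{displaymath}
\end{lem}

\begin{proof}
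  Let $\mu\ge1$ be the first time at which the walk exceeds $x-a$.  If
  $M_\sigma>x+a+1$, then $\mu$ is finite and $\mu\le\sigma$.  Moreover
  either the walk subsequently rises by more than $a$ above $S_\mu$,
  or $S_\mu>x+1$.  By the strong Markov property, the first case has
  probability at most $p(x-a)\P(M>a)$.  In the second case there is
  some $n<\sigma$ with $S_n\le x-a$ and $S_{n+1}>x+1$.  Therefore
  \begin{equation}\label{eq:split}
    p(x+a+1)\le\P(M>a)\,p(x-a)+\int_{(-\infty,\,x-a]}\Fb(x+1-s)\,U(ds).
  \end{equation}
  For $s\le x-a$, the monotonicity of $\Fb$ gives
  \begin{displaymath}
    \Fb(x+1-s)\le\Fb(x-a)+\int_a^{x-a}\I(y<s\le y+1)\,\Fb(x-y)\,dy.
  \end{displaymath}
  Indeed, the first term on the right suffices if $s\le a+1$, and the
  second suffices otherwise, because then $[s-1,s)\subset(a,x-a)$.
  Insert this bound in \eqref{eq:split}, and use $U(\R)=\E\sigma$ and
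  Lemma~\ref{r:occ}.
\end{proof}

\begin{lem}\label{r:down}
  Let $\sigma<\infty$ a.s.  For $a>0$ and $x\ge2a$,
  \begin{multline*}
    \int_a^{x-a}\P(S_\sigma\le y<M_\sigma)\,\Fb(x-y)\,dy\\
    \le p(x)\int_a^\infty\Fb(t)\,dt
    +m^-\int_{(a,\infty)}\Fb(x-s)\,U_x(ds).
  \end{multline*}
\end{lem}

\begin{proof}
  If $S_\sigma\le y<M_\sigma\le x$, then there is some $n<\sigma$ with
  $M_n\le x$ and $S_n>y\ge S_{n+1}$.  Hence
  \begin{displaymath}
    \P(S_\sigma\le y<M_\sigma)\le p(x)+\int_{(y,\infty)}F(y-s)\,U_x(ds).
  \end{displaymath}
  Multiply by $\Fb(x-y)$ and integrate over $y\in(a,x-a)$.  The first
  term on the right contributes at most $p(x)\int_a^\infty\Fb(t)\,dt$.
  In the second term $s>y>a$, so that $\Fb(x-y)\le\Fb(x-s)$.  It
  remains to integrate first in $y$ and to note that
  $\int_{-\infty}^sF(y-s)\,dy=m^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{r:main}]
  (i) Write $r(x)=p(x)/\Fb(x)$.  By \eqref{eq:first} and
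  Lemma~\ref{r:lower} with $B=\R$, we have
  $\liminf_{x\to\infty}r(x)\ge\E\sigma$.  This settles the case
  $\E\sigma=\infty$, so suppose that $\E\sigma<\infty$.  The function
  $R(z)=\sup_{0\le y\le z}r(y)$ is nondecreasing, and it is finite
  since $R(z)\le1/\Fb(z)$.

  Given $\varepsilon\in(0,1)$, use \eqref{eq:crit} to choose $a$ with
  $\P(M>a)+C\kappa(a)<\varepsilon$.  Put $z=x+a+1$.  On the right side
  of the inequality in Lemma~\ref{r:upper}, bound each value $p(y)$ by
  $R(z)\Fb(y)$.  This gives
  \begin{displaymath}
    r(z)\le\E\sigma\,\frac{\Fb(x-a)}{\Fb(z)}
    +R(z)\left[\P(M>a)\frac{\Fb(x-a)}{\Fb(z)}
      +\frac{C}{\Fb(z)}\int_a^{x-a}\Fb(y)\Fb(x-y)\,dy\right].
  \end{displaymath}
  By \eqref{eq:lt} and the choice of $a$, there is therefore a
  $z_0\ge0$ such that
  \begin{equation}\label{eq:contract}
    r(z)\le\E\sigma+\varepsilon+\varepsilon R(z)
    \qquad\text{for all $z\ge z_0$}.
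  \end{equation}
  Taking suprema, we obtain
  $R(z)\le R(z_0)+\E\sigma+\varepsilon+\varepsilon R(z)$ for
  $z\ge z_0$.  As $R(z)$ is finite and $\varepsilon<1$, it follows
  that $R^*=\sup_zR(z)<\infty$.  Now \eqref{eq:contract} gives
  $\limsup_{z\to\infty}r(z)\le\E\sigma+\varepsilon(1+R^*)$.  Since
  $R^*$ does not depend on $\varepsilon$, this proves \eqref{eq:main}.

  (ii) For $y\ge0$ we have $\P(S_\sigma\le y<M_\sigma)=p(y)$.  As
  \eqref{eq:main} holds with $\E\sigma>0$, there is a $c>0$ such that
  \begin{equation}\label{eq:c}
    \P(S_\sigma\le y<M_\sigma)\ge c\Fb(y)
    \qquad\text{for all sufficiently large $y$}.
  \end{equation}
  Next, by \eqref{eq:first}, \eqref{eq:main} and Lemma~\ref{r:lower}
  with $B=(-\infty,a]$,
  \begin{displaymath}
    \limsup_{x\to\infty}\frac{1}{\Fb(x)}
    \int_{(a,\infty)}\Fb(x-s)\,U_x(ds)
    \le\E\sigma-U((-\infty,a])=U((a,\infty)).
  \end{displaymath}
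  Divide the inequality of Lemma~\ref{r:down} by $\Fb(x)$ and let
  $x\to\infty$.  For all sufficiently large $a$ we obtain
  \begin{displaymath}
    c\,\kappa(a)\le\E\sigma\int_a^\infty\Fb(t)\,dt+m^-\,U((a,\infty)).
  \end{displaymath}
  The right side tends to zero as $a\to\infty$, because $m^+$, $m^-$
  and $U(\R)=\E\sigma$ are finite.  By \eqref{eq:crit}, $F\in\SK$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{r:weak}]
  The condition $S_\sigma\le0$ was used only to obtain \eqref{eq:c}.
  Since $\P(S_\sigma\le y<M_\sigma)=p(y)-\P(S_\sigma>y)$, that bound
  also follows from \eqref{eq:main} and \eqref{eq:weak}.
\end{proof}

\begin{rem}
  The proof of part~(i) uses \eqref{eq:neg} only to ensure that
  $m^+<\infty$ and that $S_n\to-\infty$ a.s.  Part~(i) therefore
  remains true when $m^+<\infty$ and $m^-=\infty$.  For $\sigma=\tau$
  this case is contained in Denisov (2019).
\end{rem}

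\appendix

\section*{Appendix}

The criterion~\eqref{eq:crit} is well known.  A version with a slowly
growing function in place of $a$ ends the proof of Theorem~2 of Foss
and Zachary (2003).  We verify it so that nothing need be quoted.

\begin{lem}\label{r:sk}
  Under \eqref{eq:lt} and with $m^+<\infty$, the
  relation~\eqref{eq:sk} holds if and only if $\kappa(a)\to0$ as
  $a\to\infty$.
\end{lem}

\begin{proof}
  Let $J(x)=\int_0^x\Fb(y)\Fb(x-y)\,dy\big/\Fb(x)$.  By symmetry, for
  $x\ge2a$,
  \begin{displaymath}
    J(x)=2\int_0^a\Fb(y)\frac{\Fb(x-y)}{\Fb(x)}\,dy
    +\frac{1}{\Fb(x)}\int_a^{x-a}\Fb(y)\Fb(x-y)\,dy.
  \end{displaymath}
  The ratio in the first integral lies between $1$ and
  $\Fb(x-a)/\Fb(x)$, so the first term tends to $2\int_0^a\Fb(y)\,dy$
  as $x\to\infty$.  Letting $x\to\infty$ and then $a\to\infty$, and
  noting that $\kappa$ is nonincreasing, we find that
  \begin{displaymath}
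    \liminf_{x\to\infty}J(x)\ge2m^+,\qquad
    \limsup_{x\to\infty}J(x)=2m^++\lim_{a\to\infty}\kappa(a).
  \end{displaymath}
  The assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} \textsc{Asmussen, S.} (1998).  Subexponential asymptotics
  for stochastic processes: extremal behavior, stationary
  distributions and first passage probabilities.  \textit{Ann.\ Appl.\
    Probab.}, \textbf{8}, 354--374.

\bibitem{AKKKT} \textsc{Asmussen, S.}, \textsc{Kalashnikov, V.},
  \textsc{Konstantinides, D.}, \textsc{Kl\"uppelberg, C.} and
  \textsc{Tsitsiashvili, G.} (2002).  A local limit theorem for random
  walk maxima with heavy tails.  \textit{Statist.\ Probab.\ Lett.},
  \textbf{56}, 399--404.

\bibitem{D05} \textsc{Denisov, D.} (2005).  A note on the asymptotics
  for the maximum on a random time interval of a random walk.
  \textit{Markov Process.\ Related Fields}, \textbf{11}, 165--169.

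\bibitem{D19} \textsc{Denisov, D.} (2019).  Maximum on a random time
  interval of a random walk with infinite mean.  arXiv:1907.08920.

\bibitem{DW} \textsc{Denisov, D.} and \textsc{Wachtel, V.} (2012).
  Martingale approach to subexponential asymptotics for random walks.
  \textit{Electron.\ Commun.\ Probab.}, \textbf{17}, no.~6, 1--9.

\bibitem{EKM} \textsc{Embrechts, P.}, \textsc{Kl\"uppelberg, C.} and
  \textsc{Mikosch, T.} (1997).  \textit{Modelling Extremal Events.}
  Springer.

\bibitem{Fel} \textsc{Feller, W.} (1971).  \textit{An Introduction to
    Probability Theory and its Applications}, Vol.~II, 2nd ed.  Wiley.

\bibitem{FKP} \textsc{Foss, S.}, \textsc{Korshunov, D.} and
  \textsc{Palmowski, Z.} (2023).  Maxima over random time intervals
  for heavy-tailed compound renewal and L\'evy processes.
  arXiv:2303.17315.

\bibitem{FPZ} \textsc{Foss, S.}, \textsc{Palmowski, Z.} and
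  \textsc{Zachary, S.} (2005).  The probability of exceeding a high
  boundary on a random time interval for a heavy-tailed random walk.
  \textit{Ann.\ Appl.\ Probab.}, \textbf{15}, 1936--1957.

\bibitem{FZ} \textsc{Foss, S.} and \textsc{Zachary, S.} (2003).  The
  maximum on a random time interval of a random walk with long-tailed
  increments and negative drift.  \textit{Ann.\ Appl.\ Probab.},
  \textbf{13}, 37--53.  arXiv:1303.4432.

\bibitem{HRS} \textsc{Heath, D.}, \textsc{Resnick, S.} and
  \textsc{Samorodnitsky, G.} (1997).  Patterns of buffer overflow in a
  class of queues with long memory in the input stream.
  \textit{Ann.\ Appl.\ Probab.}, \textbf{7}, 1021--1057.

\bibitem{Klu} \textsc{Kl\"uppelberg, C.} (1988).  Subexponential
  distributions and integrated tails.  \textit{J.\ Appl.\ Probab.},
  \textbf{25}, 132--141.

\end{thebibliography}
\end{document}
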